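\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem*{fact}{Fact}
\newcommand{\SOQ}{\ensuremath{\mathcal{SOQ}}}
\newcommand{\SIQ}{\ensuremath{\mathcal{SIQ}^-}}
\newcommand{\SOIQ}{\ensuremath{\mathcal{SOIQ}^-}}
\newcommand{\twoexp}{\textsc{2ExpTime}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\poly}{\mathsf{poly}}

\title{On Finite Query Entailment beyond $\mathcal{SQ}$:\\ Regular Path Queries and the Limits of Decidability}
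\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider \emph{finite} entailment of positive existential two-way \emph{regular path queries} in description logics with number restrictions on transitive roles. We prove that the problem is \twoexp-complete for \SOQ, whereas for \SIQ{} even finite satisfiability is \emph{undecidable}. We then determine the border between these two behaviors, in terms of the roles that are bounded in one direction and required in the other. The \twoexp{} side includes \SIQ{} with a single transitive role and $\mathcal{ALCQI}$, and the bound carries over to $\mathcal{SHIQ}$. The proof uses a new algorithm for linear programming with tuples of ordered data. It also shows that finite satisfiability of PDL with loops and converse is \textsc{ExpTime}-complete.
\end{abstract}

\section{Introduction}

Ontology-mediated query entailment asks whether a query holds in all models of a knowledge base (KB). When the models stand for databases, only the finite ones should count. For description logics (DLs) with transitive roles, or with counting and inverses, and for queries that follow paths of unbounded length, this changes the answer. It also removes the main tool of the unrestricted case, because finite models cannot be unraveled into trees.

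Gogacz et al.~[2019] studied two DLs in which number restrictions may be applied to transitive roles: \SOQ, which has nominals, and \SIQ, which has inverse roles but does not count along inverses of transitive roles. For both they proved that unrestricted entailment of positive existential regular path queries (PRPQs) is \twoexp-complete. In the finite, they obtained the same bound for positive existential queries over \SOQ, and for instance queries (IQs) over \SIQ{} with one transitive role and no other roles. They left three questions about finite entailment: full \SIQ, queries beyond IQs in the presence of inverses, and PRPQs, the last one even for $\mathcal{SQ}$.

Other results on finite entailment restrict either the paths or the logic. Conjunctive queries are understood for several DLs with transitive roles [Gogacz et al., 2018; Danielski and Kiero\'nski, 2019], and so are queries with transitive closure of roles [Gogacz et al., 2020]. Guti\'errez-Basulto et al.~[2022] proved \twoexp-completeness for unions of conjunctive one-way regular path queries over $\mathcal{ALC}$. They later treated richer logics under restrictions on the queries or the schema [Guti\'errez-Basulto et al., 2024]. Bednarczyk and Swoboda~[2026] report a further decidability result for conjunctive regular path queries, without a complexity bound, due to Gutowski~[2026, Theorem~1.1]. We know it only through their account, so some of our cases may overlap with it as far as bare decidability is concerned. On the negative side, finite entailment of two-way regular path queries is undecidable for $\mathcal{ALCOIF}$ [Rudolph, 2016].

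Our aim is to answer all three questions, with optimal bounds. We work in \SOIQ, the common extension of \SOQ{} and \SIQ. Call a role name \emph{critical} if the TBox has an at-most restriction on one of its directions and an at-least restriction on the other. We show that finite PRPQ entailment is \twoexp-complete if
\begin{enumerate}[label=(\alph*)]
\item no non-transitive role name and at most one transitive role name is critical; or
\item there are no nominals and no transitive role name is critical.
\end{enumerate}
Case (a) covers \SOQ, $\mathcal{SOI}$, and \SIQ{} with a single transitive role. Case (b) covers $\mathcal{ALCQI}$ and extends to $\mathcal{SHIQ}$. Allowing one more critical role name in (a), or nominals or a critical transitive role name in (b), leads to undecidability. In particular, the finite analogue of the \twoexp{} theorem of Gogacz et al.\ is true for \SOQ{} and false for \SIQ.

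The paper proceeds as follows. We cut a finite counter-model into small \emph{tiles} and ask when tiles can be put together again. They must come in the right proportions, and closing them up into a finite structure must not create a match of the query. The second requirement amounts to labeling tiles with rational \emph{ranks}, which turns the first into a linear program over tuples of ordered data. In Sect.~3 we give an algorithm for such programs. Algorithms were known for single ordered values [Hofman and Lasota, 2018; Blondin et al., 2026] and for tuples of unordered values [Ghosh et al., 2023]. In Sect.~4 we solve the assembly problem for tiles, using a theorem of Herwig and Lascar~[2000]. Sect.~5 derives the upper bounds for (a) and (b), and Sect.~6 proves undecidability. In Sect.~7 we apply the same method to PDL with loops. Its finite satisfiability problem has been open since the logic was introduced by Danecki~[1984]; Bednarczyk and Swoboda~[2026] recently solved it for a fragment.

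\section{Preliminaries}

\subsection{Description Logics}

We use concept names, individual names, and role names, each role name being either \emph{transitive} or \emph{non-transitive}. A \emph{role} is a role name $r$ or its inverse $r^-$. It is transitive if $r$ is, and $(r^-)^-=r$. The concepts of \SOIQ{} are given by
\[
C,D ::= A \mid \{a\} \mid \neg C \mid C\sqcap D \mid \exists s.C \mid (\leqslant n\ s\ C),
\]
where $s$ is a role and $n$ is written in binary. In $(\leqslant n\ s\ C)$, the role $s$ must not be the inverse of a transitive role name. Forbidding \emph{nominals} $\{a\}$ gives \SIQ, and forbidding inverse roles gives \SOQ. A KB $\K=(\T,\mathcal A)$ consists of a finite set $\T$ of concept inclusions (CIs) and a finite non-empty set $\mathcal A$ of assertions $A(a)$ and $r(a,b)$. We write $\ind(\K)$ for the set of its individual names.

Unless stated otherwise, TBoxes are in \emph{normal form}. All CIs have one of the shapes
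\begin{gather*}
A_1\sqcap\dots\sqcap A_i\sqsubseteq B_1\sqcup\dots\sqcup B_j,\qquad A\equiv\{a\},\qquad A\sqsubseteq\forall s.B,\\
A\sqsubseteq(\geqslant n\ s\ B),\qquad A\sqsubseteq(\leqslant n\ s\ B),
\end{gather*}
where $A,A_i,B,B_j$ are concept names. The last two shapes are the \emph{at-least} and \emph{at-most restrictions on $s$}. Moreover, for transitive $s$:
\begin{enumerate}[label=(N$_\arabic*$)]
\item if $A\sqsubseteq\forall s.B$ is in $\T$, then so is $B\sqsubseteq\forall s.B$;
\item if $A\sqsubseteq(\leqslant n\ s\ B)$ is in $\T$, then so is $A\sqsubseteq\forall s.A$.
\end{enumerate}
Normalization takes polynomial time and preserves finite entailment (Appendix~A).

\begin{definition}
A role name $r$ is \emph{critical} in $\T$ if, for some $s\in\{r,r^-\}$, $\T$ contains an at-most restriction on $s$ and an at-least restriction on $s^-$.
\end{definition}

\subsection{Interpretations}

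The semantics is standard [Baader et al., 2017]. The individual names of $\K$ denote themselves, and in a \emph{model} of $\K$ all transitive role names denote transitive relations. For an interpretation $\I$, we obtain $\I^*$ by closing these roles transitively. The \emph{type} of an element is the set of concept names it belongs to. Homomorphisms preserve concept names, roles and individuals. A homomorphism is \emph{type-preserving} if each element has the same type as its image.

\subsection{Finite Query Entailment}

\emph{Path expressions} are regular expressions over roles and tests $A?$, and they denote binary relations. A PRPQ $\varphi$ is the existential closure of a positive Boolean combination of atoms $\mathcal E(t,t')$, where $\mathcal E$ is a path expression and $t,t'$ are variables or individual names. We assume that all names in $\varphi$ occur in $\K$. PRPQs are preserved by homomorphisms. We write $\K\models_{\mathsf{fin}}\varphi$ if $\varphi$ holds in all finite models of $\K$. A finite model in which it fails is a \emph{counter-model}. An IQ $C(a)$ is expressed as $A?(a,a)$ after adding $C\sqsubseteq A$ for a fresh $A$.

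We often represent path expressions by a nondeterministic automaton with state set $Q$. The \emph{product graph} of $\I$ has \emph{points} $(d,q)\in\Delta^\I\times Q$. It has an edge from $(d,p)$ to $(e,q)$ if some transition from $p$ to $q$ is labeled by a role or test containing $(d,e)$, or by the empty word with $d=e$. Let $\leadsto$ denote reachability in this graph. A PRPQ without individual names then becomes a disjunction $\Phi$ of conjunctions of atoms $(x,p)\leadsto(y,q)$. The number $|\Phi|$ of disjuncts is at most exponential, while $|Q|$ and the size of each disjunct are linear.

\section{Linear Programming with Ordered Data}

Fix a finite set of labels and $k\geq1$. Let $V$ be the vector space over $\Q$ whose basis consists of the pairs $[\lambda,\bar a]$, where $\lambda$ is a label and $\bar a$ is a tuple of at most $k$ rationals, called \emph{values}. For $u\in V$, let $\supp(u)$ be the set of values in the basis vectors that occur in $u$.

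For finite $C\subseteq\Q$, let $G_C$ be the group of order automorphisms of $\Q$ that fix $C$ pointwise. It acts linearly on $V$, and we call $gu$ a \emph{translate} of $u$. A \emph{$C$-interval} is a maximal interval of $\Q\setminus C$.

\begin{definition}
Let $X$ be a finite family of vectors. A member $x$ of $X$ is \emph{reversible over $C$} if $-x$ is a non-negative combination of $G_C$-translates of members of $X$. The reversible members form the family $\Rev_C(X)$.
\end{definition}

Equivalently, a translate of $x$ occurs in some positive combination of translates that sums to $0$. Hence $\Rev_C$ is monotone, and deleting irreversible members does not change it.

\begin{theorem}\label{thm:lp}
$\Rev_\emptyset(X)$ can be computed in time $L^{O(k^2)}$, where $L$ is the size of $X$.
\end{theorem}

The algorithm uses two kinds of tests. The first forgets the values. The second expresses that in a vanishing sum the terms containing an extreme value must cancel each other.

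\paragraph{The orbit test.} Let $\varepsilon_C(u)$ list, for each $G_C$-orbit of basis vectors, the sum of the coefficients of $u$ on that orbit. A member $x$ \emph{passes} if $-\varepsilon_C(x)$ is a non-negative combination of the vectors $\varepsilon_C(x')$ with $x'\in X$. This is an ordinary linear program.

\paragraph{The slice tests.} There are two for each $C$-interval $J$. We describe one; the other is obtained by reversing the order of $J$. Fix $c\in J$, put $C'=C\cup\{c\}$, and let $\sigma$ be the projection of $V$ onto the span of the basis vectors that contain $c$. For $x\in X$ and $a\in\supp(x)\cap J$, the \emph{slice} $x_a$ is $\sigma(gx)$, where $g\in G_C$ maps $a$ to $c$. Different choices of $g$ give exactly the $G_{C'}$-translates of $x_a$. Let $S$ be the least family of slices, indexed by pairs $(x,a)$, such that
\begin{equation}\label{eq:S}
\text{if $x_{a'}\in\Rev_{C'}(S)$ for all $a'\in\supp(x)\cap J$ with $a'>a$, then $x_a\in S$.}
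\end{equation}
A member $x$ \emph{passes} if all its slices are in $\Rev_{C'}(S)$.

\begin{lemma}\label{lem:sound}
Reversible members pass all tests.
\end{lemma}

\begin{proof}
For the orbit test, note that $\varepsilon_C$ is linear and $G_C$-invariant. For a slice test, let $\sum_j\lambda_jg_jx_j=0$ with all $\lambda_j>0$, and suppose that some $x_j$ fails. For each failing $x_j$, let $a_j$ be the largest value whose slice is not in $\Rev_{C'}(S)$. By \eqref{eq:S}, the slices of $x_j$ at values $a\geq a_j$ are in $S$.

After translating the whole sum, we may assume that the largest of the values $g_j(a_j)$ is $c$. Apply $\sigma$ to the sum. Each $g_jx_j$ becomes $0$ or a $G_{C'}$-translate of the slice of $x_j$ at $a=g_j^{-1}(c)$. This slice is in $S$, because $x_j$ passes or $a\geq a_j$. So all these slices are in $\Rev_{C'}(S)$. But one of them is the slice of some $x_j$ at $a_j$, a contradiction.
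\end{proof}

For the converse we need two facts. The first is proved in Appendix~B.

\begin{lemma}\label{lem:average}
If $\varepsilon_C(u)=0$, then $\sum_i\mu_ig_iu=0$ for some $g_i\in G_C$ and integers $\mu_i$ with $\sum_i\mu_i=1$.
\end{lemma}

\begin{fact}[Pestov, 1998]
Every continuous action of $\mathrm{Aut}(\Q,<)$, with the topology of pointwise convergence on the discrete set $\Q$, on a non-empty compact Hausdorff space has a fixed point.
\end{fact}

The same holds for $G_C$, which is a finite power of $\mathrm{Aut}(\Q,<)$: pass to the fixed points of the factors one at a time.

\begin{lemma}\label{lem:complete}
If all members of $X$ pass all tests, then all are reversible over $C$.
\end{lemma}

\begin{proof}
Suppose that $x_0\in X$ is irreversible, and write $G=G_C$. We find a member that fails a test.

\emph{An invariant order.} Consider the total preorders on $V$ that are compatible with addition and with multiplication by non-negative scalars. They form a closed subset of the compact space $\{0,1\}^{V\times V}$, on which $G$ acts continuously. Impose the requirements $gx\geq0$ and $gx_0>0$, for all $g\in G$ and $x\in X$. Any finitely many of them can be met. Indeed, by Farkas' lemma, for each $gx_0$ concerned there is a linear functional that is positive on it and non-negative on all translates concerned, and the sum of these functionals induces a suitable preorder. By compactness and Pestov's theorem, some $G$-invariant preorder $\leq$ meets all the requirements.

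Let $W$ be the span of the translates of members of $X$, and let $|u|$ be a non-negative one among $\pm u$. A subspace $U$ of $W$ is \emph{convex} if $u\in W$ and $0\leq u\leq u'\in U$ imply $u\in U$. Convex subspaces are linearly ordered by inclusion. For $x\in X$ and $B\subseteq\supp(x)\setminus C$, the set
\[
U_B(x)=\{u\in W : |u|\leq n\cdot gx\text{ for some }n\in\mathbb N\text{ and }g\in G_{C\cup B}\}
\]
is a convex subspace, invariant under $G_{C\cup B}$. Choose $v\in X$ for which $U_\emptyset(v)$ is largest. Then $U_\emptyset(v)=W$, and $v>0$ because $x_0>0$. Write $U_B=U_B(v)$ and $A=\supp(v)\setminus C$.

\emph{Case 1: $U_A=W$.} Every $u\in W$ satisfies $|u|\leq nv$ for some $n$. Hence $f(u)=\sup\{\lambda\in\Q:\lambda v\leq u\}$ defines a monotone $\Q$-linear map $f\colon W\to\mathbb R$ with $f(v)=1$. Applying $g$ to inequalities $\lambda v\leq u\leq\lambda'v$ gives $f(gu)=\chi(g)f(u)$, where $\chi(g)=f(gv)$. So $\chi$ is a homomorphism from $G$ to the positive reals. It is trivial on $G_{C\cup A}$ and thus, by conjugation, on $G_{C\cup A'}$ for every translate $A'$ of $A$. Given $g$, choose $A'$ above $A\cup gA$ within each $C$-interval. Some $h\in G_{C\cup A'}$ agrees with $g$ on $A$, so $\chi(g)=\chi(h)=1$. Thus $f$ is $G$-invariant.

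If $v$ passed the orbit test, adding a non-negative combination of members to $v$ would give a vector $u$ with $\varepsilon_C(u)=0$ and $f(u)\geq1$. But Lemma~\ref{lem:average} and invariance give $f(u)=0$. So $v$ fails the orbit test.

\emph{Case 2: $U_A\neq W$.} Take a minimal $B\subseteq A$ with $U_B\neq W$; it is non-empty. For $b\in B$, let $I_b$ be the $(C\cup B\setminus\{b\})$-interval containing $b$. For $t\in I_b$ put $U^b_t=gU_B$, where $g\in G_{C\cup B\setminus\{b\}}$ maps $b$ to $t$. These are proper convex subspaces, and their union is $U_{B\setminus\{b\}}=W$. All increasing pairs in $I_b$ lie in one orbit of $G_{C\cup B\setminus\{b\}}$, so $t\mapsto U^b_t$ is strictly increasing or strictly decreasing. Let $H_b$ be the $(C\cup B)$-interval adjacent to $b$ on the side where $U^b_t$ grows.

We claim that $|B|=1$. Otherwise take distinct $b,b'\in B$, and choose $t\in H_b$ and $t'\in H_{b'}$. If $H_b=H_{b'}$, choose them so that $t'$ lies strictly between $b$ and $t$; then $t$ lies strictly between $b'$ and $t'$. By symmetry, assume $U^b_t\subseteq U^{b'}_{t'}$. Every $t_1\in H_b$ that is farther from $b$ than $t$ is the image of $t$ under an automorphism fixing $C\cup B\cup\{t'\}$. Hence $U^b_{t_1}\subseteq U^{b'}_{t'}$ for all such $t_1$, which gives $U^{b'}_{t'}=W$, a contradiction.

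So $B=\{b\}$, and $J=I_b$ is a $C$-interval. Up to reversing $J$, the chain $U^b_t$ is increasing. For $u\in W$, the set $\{t\in J:u\in U^b_t\}$ is non-empty, upward closed and invariant under $G_{C\cup\supp(u)}$. Therefore either it is $J$, and we put $\theta(u)=-\infty$, or it has an infimum $\theta(u)\in\supp(u)\cap J$. We have $\theta(gu)=g(\theta(u))$ for $g\in G$. By convexity, $\theta(u+u')=\max(\theta(u),\theta(u'))$ for $u,u'\geq0$. Finally, $\theta(v)\neq-\infty$, since otherwise each $U^b_t$ would contain all translates of $v$ and equal $W$.

Consider the slice test for $J$, and let $S^*=\{x_a:\theta(x)\leq a\}$. If $\theta(x)=a$, then $x_a\notin\Rev_{C'}(S^*)$. Otherwise there would be a positive combination $u=\sum_j\lambda_jg_jx_j$ with $\sigma(u)=0$, in which $\theta(g_jx_j)\leq c$ for all $j$, with equality for some $j$. Then $\theta(u)=c$ although $c\notin\supp(u)$, which is impossible. It follows that $S^*$ satisfies \eqref{eq:S}, so $S\subseteq S^*$. Hence the slice of $v$ at $\theta(v)$ is not in $\Rev_{C'}(S)$, and $v$ fails.
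\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
To compute $\Rev_C(X)$, run all tests, delete the members that fail, and repeat until none fails. This is correct by Lemmas~\ref{lem:sound} and~\ref{lem:complete}. In a slice test, compute $S$ by iterating \eqref{eq:S} from the empty family, with recursive calls for $\Rev_{C'}$.

At recursion depth $d$ we have $|C|=d$, and every basis vector in use contains all values of $C$. So at depth $k$ there are no slices, and the recursion stops. A call at depth $d$ handles at most $L^{d+1}$ vectors, each of size polynomial in $L$, since only the relative order of values matters. It solves $L^{O(k)}$ linear programs of size $L^{O(k)}$ and makes $L^{O(k)}$ recursive calls. The total time is $L^{O(k^2)}$.
\end{proof}

\section{Assembling Finite Interpretations}

We now turn to a problem that does not mention DLs: building a finite interpretation from prescribed pieces while avoiding a query. Fix an automaton with state set $Q$ and a disjunction $\Phi$ as in Sect.~2.3, with at most $\ell$ atoms per disjunct.

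\begin{definition}
A \emph{tile} is a finite interpretation with a finite list of \emph{ports}. Each port is a \emph{plug} or a \emph{socket}. It has a \emph{kind} and an \emph{interface}, which is a tuple of elements of the tile whose length is determined by the kind. Each kind is either \emph{exclusive} or \emph{shared}.

An \emph{assembly} $\G$ is a non-empty connected multigraph whose nodes are labeled with tiles. Each edge, called a \emph{link}, joins a socket to a plug of the same kind. Every socket and every exclusive plug is in exactly one link; shared plugs may be in any number of links. The interpretation $\Z(\G)$ is the disjoint union of the tiles at all nodes, with the interfaces of linked ports identified position by position.
\end{definition}

\begin{theorem}\label{thm:assembly}
Let $\Theta$ be a finite set of tiles whose domains and interfaces have size at most $m$. Let $n$ be the total size of $\Theta$, $\Phi$ and the automaton, and let $b=|\Phi|\cdot(4m|Q|)^\ell$. One can decide in time $2^{\poly(b+\log n)}$ whether there is a finite assembly $\G$ of tiles from $\Theta$ with $\Z(\G)\not\models\Phi$.
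\end{theorem}

We replace the condition $\Z(\G)\not\models\Phi$ by local annotations. As usual, they record reachability and partial matches. This suffices on trees. To handle finite assemblies we add ranks, which play a role similar to the bounded signatures of Boja\'nczyk~[2002].

An atom $(x,p)\leadsto(y,q)$ \emph{leaves} a set $Y$ of variables if $x\in Y$ and $y\notin Y$. It \emph{enters} $Y$ if $x\notin Y$ and $y\in Y$. A \emph{fragment} is a triple $(\psi,Y,\beta)$, where $\psi$ is a disjunct of $\Phi$, $Y$ is a non-empty set of its variables, and $\beta$ assigns a point to each atom of $\psi$ that leaves or enters $Y$. The fragment \emph{holds} in an interpretation if some map $\pi$ from $Y$ to the domain satisfies the atoms within $Y$ and, for $\alpha=\bigl((x,p)\leadsto(y,q)\bigr)$, satisfies $(\pi(x),p)\leadsto\beta(\alpha)$ if $\alpha$ leaves $Y$ and $\beta(\alpha)\leadsto(\pi(y),q)$ if $\alpha$ enters $Y$. There are at most $b$ fragments over the points of a tile.

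\begin{definition}
An \emph{annotation} of a tile consists of a preorder $\preceq$ on its points, a \emph{rank} $\rho(\xi)\in\Q$ for each point $\xi$, and a set $F$ of fragments over its points, such that:
\begin{enumerate}[label=(A$_\arabic*$)]
\item $\preceq$ contains the edges of the product graph of the tile.
\item If $\xi\preceq\zeta$, then $\rho(\xi)\leq\rho(\zeta)$, with strict inequality unless $\zeta\preceq\xi$.
\item Let $x$ be a variable of $\psi$, and let $d$ be an element with $(d,p)\preceq(d,q)$ for all atoms $(x,p)\leadsto(x,q)$ of $\psi$. Then $(\psi,\{x\},\beta)\in F$, where $\beta$ assigns $(d,p)$ to leaving atoms $(x,p)\leadsto(y,q)$ and $(d,q)$ to entering atoms $(y,p)\leadsto(x,q)$.
\item $F$ is closed under moving $\beta(\alpha)$ upward in $\preceq$ for leaving atoms $\alpha$, and downward for entering atoms.
\item If $(\psi,Y_1,\beta_1),(\psi,Y_2,\beta_2)\in F$, the sets $Y_1,Y_2$ are disjoint, and $\beta_1,\beta_2$ agree on the atoms between $Y_1$ and $Y_2$, then $(\psi,Y_1\cup Y_2,\beta)\in F$, where $\beta$ is the restriction of $\beta_1\cup\beta_2$.
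\item No $(\psi,Y,\beta)\in F$ has all variables of $\psi$ in $Y$.
\end{enumerate}
The \emph{signature} of a port consists of its kind and the restrictions of $\preceq$, $\rho$ and $F$ to its interface, written in terms of positions. An assembly is \emph{annotated} if each node carries an annotation and linked ports have equal signatures.
\end{definition}

\begin{lemma}\label{lem:annotate}
Every finite assembly $\G$ with $\Z(\G)\not\models\Phi$ can be annotated.
\end{lemma}

\begin{proof}
Evaluate everything in $\Z(\G)$. Let $\preceq$ be $\leadsto$, let $\rho(\xi)$ be the number of points from which $\xi$ is reachable, and let $F$ consist of the fragments that hold. Conditions (A$_1$)--(A$_6$) and the equality of signatures are immediate.
\end{proof}

For the converse, a \emph{walk} in an annotated assembly is a sequence of steps of two sorts. An \emph{inner step} goes from $\xi$ to $\zeta\succeq\xi$ within a node. A \emph{link step} goes, in either direction, between corresponding interface points of two linked ports. A \emph{weak match} of a disjunct assigns to each variable a node and an element of its tile, and to each atom a walk between the appropriate points. By (A$_1$), every match in $\Z(\G)$ yields a weak match.

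\begin{lemma}\label{lem:tree}
An annotated assembly that is a tree, possibly infinite, has no weak match.
\end{lemma}

\begin{proof}
If a walk starts and ends in the same node, then its ends are related by $\preceq$. This follows by induction on its length: an excursion from the node returns through the link by which it left, the induction hypothesis applies in the neighbor, and the two signatures are equal. So in a weak match of $\psi$ we may assume that each walk follows a simple path in the tree and makes exactly one inner step in each node of this path, from an \emph{entry point} to an \emph{exit point}.

Root the tree, and let $Y_w$ be the set of variables placed in the subtree at $w$. We show bottom-up that if $Y_w\neq\emptyset$, then $(\psi,Y_w,\beta_w)$ is in the set $F$ of $w$, where $\beta_w(\alpha)$ is the point of $w$ at which the walk of $\alpha$ crosses the link to the parent. The fragments obtained for the children of $w$ transfer to $w$ by equality of signatures. Each variable placed at $w$ gives a fragment by (A$_3$). These fragments partition $Y_w$, and they assign entry points to leaving atoms and exit points to entering atoms. Using (A$_4$), move every entry point to the corresponding exit point. For the atoms that enter $Y_w$, move the exit point back to the entry point. Now (A$_5$) merges the fragments into the required one. At the root, this contradicts (A$_6$).
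\end{proof}

To return to finite assemblies we use the following theorem, which is closely related to those of Ash~[1991] and Ribes and Zalesskii~[1993]; see also [Auinger et al., 2025, Proposition~3.20].

\begin{fact}[Herwig and Lascar, 2000, Theorem~3.3]
Let $\mathbb F$ be a finitely generated free group. Consider a finite system of equations $xH=ygH$, where $x,y$ are unknowns, and where $g\in\mathbb F$ and the finitely generated subgroup $H\leq\mathbb F$ may vary with the equation. If the system has no solution in $\mathbb F$, then there is a normal subgroup $N$ of finite index such that it still has no solution when each $H$ is replaced by $HN$.
\end{fact}

The way we obtain subgroups from strongly connected components follows the description of profinite closures of regular languages by Pin and Reutenauer~[1991].

\begin{lemma}\label{lem:cover}
If $\Theta$ has a finite annotated assembly, then it has a finite assembly $\G'$ with $\Z(\G')\not\models\Phi$.
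\end{lemma}

\begin{proof}
Let $\G$ be a finite annotated assembly, and let $\mathbb F$ be the free group generated by its links. For a normal subgroup $N$, define $\G_N$ as follows. Its nodes are the pairs $(w,\gamma)$ with $w$ a node of $\G$ and $\gamma\in\mathbb F/N$, and they carry the tile and annotation of $w$. If a link $e$ joins a socket of $w$ to a plug of $w'$, link this socket of $(w,\gamma)$ to this plug of $(w',\gamma e)$. Each component of $\G_N$ is an annotated assembly.

For trivial $N$, the components are trees. They are all isomorphic, since $\G$ is connected. A weak match in this forest could be moved into a single tree, one connected part of the disjunct at a time. By Lemma~\ref{lem:tree}, there is none.

Call an inner step from $\xi$ to $\zeta$ \emph{strict} if $\zeta\not\preceq\xi$, and call all other steps \emph{neutral}. Neutral steps can be reversed and preserve ranks, while strict steps increase ranks. So every walk in every $\G_N$ has fewer strict steps than there are ranks in $\G$. The \emph{pattern} of a weak match in $\G_N$ consists of its disjunct and the projections to $\G$ of the positions of the variables and of the sequence of strict steps of each walk. Over all $N$, there are only finitely many patterns.

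Label each walk in $\G$ with the product of the links it crosses, inverting those crossed from plug to socket. The labels of neutral closed walks at a point $\xi$ form a subgroup $H_\xi$, which is finitely generated because $\G$ is finite. If $g$ labels one neutral walk from $\zeta$ to $\xi$, then the labels of all such walks form the coset $gH_\xi$. Hence $\G_N$ has a neutral walk from the copy of $\zeta$ at $yN$ to the copy of $\xi$ at $xN$ if and only if $xH_\xi N=ygH_\xi N$.

For a pattern, take one unknown for each variable and each strict step, and one equation $xH_\xi=ygH_\xi$ for each of the neutral stretches between them. The pattern is realized in $\G_N$ exactly when this system is solvable with each $H_\xi$ replaced by $H_\xi N$. For trivial $N$, no pattern is realized. Apply the Herwig--Lascar theorem to each pattern, and let $N$ be the intersection of the resulting subgroups. Then $\G_N$ is finite and has no weak match. Take any of its components as $\G'$.
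\end{proof}

It remains to decide whether a finite annotated assembly exists. As in other work on finite models with counting [Lutz et al., 2005], we count how often each piece is used. We view a signature $\varsigma$ as a basis vector $[\varsigma]$ in the sense of Sect.~3: its ranks are the values, and the rest is the label. For shared kinds we append one more value $t$ and write $[\varsigma,t]$.

An annotated tile, together with $t,t'\in\Q$, gives a \emph{tile vector}. It is the sum of $[\varsigma]$ for each exclusive plug, $-[\varsigma]$ for each exclusive socket, $[\varsigma,t]$ for each shared plug, and $-[\varsigma,t']$ for each shared socket, where $\varsigma$ is the signature of the port. For each shared signature we also take the \emph{auxiliary vectors} $-[\varsigma,t]$ and $2[\varsigma,t']-[\varsigma,t]$ with $t<t'$. Let $X$ contain one such tile vector or auxiliary vector for each relative order of the values involved.

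\begin{lemma}\label{lem:count}
A finite annotated assembly exists if and only if some tile vector is in $\Rev_\emptyset(X)$.
\end{lemma}

\begin{proof}
Given a finite annotated assembly, choose $h\geq1$ such that it has at most $2^h$ sockets, and sum the tile vectors of its nodes with $t=0$ and $t'=h$. The exclusive terms cancel. A shared signature $\varsigma$ that occurs contributes $i[\varsigma,0]-j[\varsigma,h]$ with $i\geq1$ and $j\leq2^h$. Adding auxiliary vectors turns $i[\varsigma,0]$ into $2^hi[\varsigma,h]$ and removes the surplus.

Conversely, take a vanishing combination with positive integer coefficients that involves a tile vector. It specifies a non-empty multiset of annotated tiles. For each exclusive signature there are as many plugs as sockets, so we can match them. Suppose that some shared signature $\varsigma$ occurs at a socket but at no plug. Positive terms $[\varsigma,t']$ then come only from auxiliary vectors, each of which has a negative term with a smaller last value. At the least $t$ for which $[\varsigma,t]$ occurs, all terms are therefore negative, which is impossible. So we can link each shared socket to a plug with its signature. Any component of the result is a finite annotated assembly.
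\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:assembly}]
By Lemmas~\ref{lem:annotate}, \ref{lem:cover} and~\ref{lem:count}, it suffices to compute $\Rev_\emptyset(X)$. The family $X$ can be built in time $\poly(n)\cdot2^{\poly(b)}$, and its tuples have length at most $m|Q|+1\leq b$. Apply Theorem~\ref{thm:lp}.
\end{proof}

\section{Finite PRPQ Entailment for \SOQ{} and Beyond}

This section proves our main positive result.

\begin{theorem}\label{thm:main}
Finite PRPQ entailment is \twoexp-complete over the \SOIQ{} KBs in which
\begin{enumerate}[label=(\alph*)]
\item no non-transitive role name and at most one transitive role name is critical; or
\item there are no nominals and no transitive role name is critical.
\end{enumerate}
In particular, it is \twoexp-complete over \SOQ, over $\mathcal{SOI}$, over $\mathcal{ALCQI}$, and over \SIQ{} with one transitive role and no other roles.
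\end{theorem}

Hardness is known for $\mathcal{ALC}$ [Guti\'errez-Basulto et al., 2022], and for IQs over \SIQ{} with a single transitive role [Gogacz et al., 2019, Theorem~4]. For the upper bound, fix $\K=(\T,\mathcal A)$ and $\varphi$. Let $r_0$ be the critical transitive role name if there is one, and a fresh transitive role name otherwise. Below, transitive role names range over $r_0$ and those in $\K$.

A \emph{local model} is a finite interpretation that satisfies $\mathcal A$, the transitivity requirements, and all of $\T$ except possibly the at-least restrictions. Restricting a model of $\K$ to a finite set containing $\ind(\K)$ gives a local model. We say that $d$ \emph{counts $e$ along $s$} if $\T$ contains some $A\sqsubseteq(\leqslant n\ s\ B)$ such that $d$ is in $A$, $(d,e)$ is in $s$, and $e$ is in $B$. For a transitive role name $r$, a set is \emph{$r$-closed} if it contains everything that its elements count along $r$. We write $\cl_r(D)$ for the least $r$-closed superset of $D$, and $\cl_r(d)$ for $\cl_r(\{d\})$. This is a cluster-free variant of the relevant successors of Gogacz et al.~[2019], and it obeys a similar bound.

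\begin{lemma}\label{lem:closure}
In a local model, $|\cl_r(d)|\leq2^{\poly(|\T|)}$.
\end{lemma}

\begin{proof}
Each element counts at most $n_{\max}|\T|$ elements, where $n_{\max}$ is the largest number in $\T$. Take a shortest sequence $d=d_0,\dots,d_j=e$ in which each element counts the next along $r$. If the steps from $d_i$ and from $d_{i'}$, with $i<i'$, used the same CI, then by transitivity $d_i$ would count $d_{i'+1}$. Hence $j\leq|\T|$.
\end{proof}

A \emph{core} is a local model with domain $M$, together with a set $M_r\subseteq M$ for each transitive role name $r$, such that $\ind(\K)\subseteq M_{r_0}\subseteq M_r$.

\begin{definition}
A \emph{$\K$-tile} over a core is a local model whose domain $\Delta$ contains $M$ and whose restriction to $M$ is the core. It comes with a \emph{center} $d\in\Delta$, a set $D_r\subseteq\Delta$ for each transitive role name $r$, and disjoint sets $E^{\leftrightarrow},E^{\to}\subseteq\Delta\setminus\{d\}$, such that:
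\begin{enumerate}[label=(T$_\arabic*$)]
\item $M_r$ and $D_r$ are $r$-closed in the tile, and $M_r\cup\{d\}\subseteq D_r$.
\item The center satisfies the at-least restrictions of $\T$. The witnesses can be found in $D_r$ for transitive $r$ and $r^-$, and in $\{d\}\cup E^{\leftrightarrow}\cup E^{\to}$ for non-transitive roles.
\item No element of $E^{\to}$ counts $d$ along a non-transitive role.
\item If $d\in\ind(\K)$, then $\ind(\K)\setminus\{d\}\subseteq E^{\leftrightarrow}$.
\end{enumerate}
Its ports are the following.
\begin{enumerate}[label=(P$_\arabic*$)]
\item A shared socket for each $x\in\Delta$, and a shared plug for $x=d$, with interface $M\cup\{x\}$.
\item For each transitive role name $r$, a shared socket for each $x\in D_r$, and a shared plug for $x=d$, with interface $M\cup\cl_r(x)$.
\item For each $e\in E^{\leftrightarrow}$, one exclusive port, which may be a plug or a socket, with interface $M\cup\{d,e\}$.
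\end{enumerate}
Each interface lists $M$ in a fixed order, followed by its other elements in an order chosen by the tile. The kind of a port records its clause (including $r$), the interpretation induced on the positions of the interface, and the position of $x$. In (P$_3$) it records instead the positions of $(d,e)$ for a plug and of $(e,d)$ for a socket.
\end{definition}

Thus linked interfaces are isomorphic. Links of sorts (P$_1$) and (P$_2$) identify $x$ with the center of the tile holding the plug. Links of sort (P$_3$) identify the element $e$ of each side with the center of the other. Since assemblies are connected, all copies of $M$ are identified.

Finally, let each $\K$-tile interpret a fresh concept name $N_a$ as $\{a\}$, for each $a\in\ind(\K)$, and a fresh role name $\mathit{dif}$ as inequality. Obtain $\Phi$ from $\varphi$ by replacing each transitive role $s$ with $s\circ s^*$, replacing each individual name $a$ with a variable required to be in $N_a$, and adding the disjunct $\exists x\,\mathit{dif}(x,x)$. For an assembly $\G$ of $\K$-tiles over one core, $\Z(\G)\not\models\Phi$ then says that the tile at each node maps injectively into $\Z(\G)$ and that $\Z(\G)^*\not\models\varphi$.

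\begin{lemma}\label{lem:cut}
There is a computable bound $m=2^{\poly(|\K|)}$ with the following property. If $\K\not\models_{\mathsf{fin}}\varphi$, then for some core there is a finite assembly $\G$ of $\K$-tiles with at most $m$ elements each such that $\Z(\G)\not\models\Phi$.
\end{lemma}

\begin{proof}
Let $\I$ be a counter-model, with $r_0$ empty if it is fresh. Put $M_{r_0}=\cl_{r_0}(\ind(\K))$, $M_r=\cl_r(M_{r_0})$, and $M=\bigcup_rM_r$. For each $d\in\Delta^\I$, choose minimal sets of witnesses for the at-least restrictions that apply to $d$. Let $D_r(d)$ be the $r$-closure of $M_r$, $d$, and the witnesses of $d$ for $r$ and $r^-$.

Let $E(d)$ consist of the elements other than $d$ that are witnesses of $d$ for non-transitive roles or are counted by $d$ along such roles. If $d\in\ind(\K)$, add $\ind(\K)\setminus\{d\}$ to it. Put $e\in E(d)$ into $E^{\leftrightarrow}(d)$ if $d\in E(e)$, and into $E^{\to}(d)$ otherwise. The tile of $d$ is the restriction of $\I$ to the union of $M$, $E(d)$ and all $D_r(d)$. It satisfies (T$_1$)--(T$_4$), and Lemma~\ref{lem:closure} bounds its size.

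Use one linear order of $\Delta^\I$ to order all interfaces, and make the (P$_3$) port for $e$ a plug if $d<e$ and a socket otherwise. Link each socket for an element $x$ to the corresponding plug of the tile of $x$. The kinds agree, because for $x\in D_r(d)$ the set $\cl_r(x)$ is the same in $\I$ and in both tiles. This gives an assembly $\G$. The inclusions of the tiles in $\I$ induce a homomorphism from $\Z(\G)$, without the fresh symbols, to $\I$. It is injective on each tile, so $\Z(\G)\not\models\Phi$.
\end{proof}

The converse takes more work, because $\Z(\G)$ may violate at-most restrictions. We build a model that maps homomorphically to $\Z(\G)^*$.

\begin{lemma}\label{lem:glue}
If $\G$ is a finite assembly of $\K$-tiles over one core and $\Z(\G)\not\models\Phi$, then $\K\not\models_{\mathsf{fin}}\varphi$.
\end{lemma}

\begin{proof}
Write $\Z=\Z(\G)$. Identified elements have the same type, and by (P$_1$) each element of $\Z$ is the image of a center. Every edge of $\Z$ comes from a tile. Together with (N$_1$), this shows that $\Z^*$ satisfies all CIs except possibly the at-least and at-most restrictions.

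Let $R$ be a set of role names. An \emph{$R$-layer} is a finite interpretation of the concept names and of $R$, with a surjective type-preserving homomorphism $\pi$ to $\Z^*$, that satisfies all assertions, transitivity requirements, at-most restrictions and at-least restrictions concerning $R$. We also require that each at-least restriction have witnesses with pairwise distinct images under $\pi$.

\begin{claim}
For each transitive role name $r$ and each $n\geq1$, there is an $\{r\}$-layer $\X_r^n$ in which each element of $M_r$ has exactly one preimage and each other element of $\Z$ has at least $n$.
\end{claim}

Take $n$ disjoint copies of $\G$, and keep from each node only the set $D_r$ and the role $r$. For each (P$_2$) link for $r$, identify the two copies of $\cl_r(x)$. Identify all copies of $M_r$, and close $r$ transitively. Let $\pi$ be the natural map to $\Z$.

Tiles map injectively into $\Z$, so elements of $M_r$ have unique preimages. Every other element of $\Z$ is the image of a center in each of the $n$ copies of $\G$, and these centers are not identified. The assertions hold because $\ind(\K)\subseteq M_r$. Every element of $\X_r^n$ is identified with a center by (P$_2$), so the at-least restrictions follow from (T$_2$) and injectivity.

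Consider $A\sqsubseteq(\leqslant j\ r\ B)$ in $\T$ and an element $x$ of $\X_r^n$ in $A$. Pick a node in which $x$ occurs, and let $S(x)$ be the set of elements of $\X_r^n$ represented by the $r$-successors in $B$ of this occurrence within its tile. Then $|S(x)|\leq j$. All identifications are isomorphisms between $r$-closed sets, so $S(x)$ does not depend on the chosen occurrence. If $(x,y)$ is an $r$-edge coming from a tile, then $y$ is in $A$ by (N$_2$). Moreover, $S(y)\subseteq S(x)$ by transitivity within that tile, and $y\in S(x)$ if $y$ is in $B$. By induction along paths, all $r$-successors of $x$ in $B$ belong to $S(x)$. This proves the claim.

\begin{claim}
There is a layer $\Y$ for the set of all non-transitive role names.
\end{claim}

The elements of $\Y$ are the nodes of $\G$. Each node has the type and the non-transitive loops of its center, and $\pi$ maps it to the image of its center. Let $w$ be a node with center $d$. Each $e\in E^{\leftrightarrow}\cup E^{\to}$ determines a node $w'$, namely the other end of the (P$_3$) link for $e$ if $e\in E^{\leftrightarrow}$, and of the link at the (P$_1$) socket for $e$ otherwise. Copy to the pair $(w,w')$ all non-transitive edges, in both directions, that the tile of $w$ has between $d$ and $e$. The two ends of a (P$_3$) link prescribe the same edges.

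The at-least restrictions follow from (T$_2$) and injectivity. For an at-most restriction at $w$, observe that by (T$_3$) no edge that $w$ receives through its (P$_1$) plug is counted by $w$. Each other counted neighbor of $w$ is accounted for by a different element counted by $d$ in the tile. So the restriction holds because the tile is a local model.

For the assertions, choose for each $a\in\ind(\K)$ a node $w_a$ with center $a$, and let it interpret $a$. By (T$_4$), for distinct individuals $a$ and $a'$, the (P$_3$) links between nodes with center $a$ and nodes with center $a'$ form a perfect matching. All its pairs carry the edges that the core has between $a$ and $a'$. In the definition of $\Y$, use instead a perfect matching that pairs $w_a$ with $w_{a'}$. This does not affect the arguments above, and the claim follows.

\medskip
We now combine the layers. Let $n$ be at least the size of each $\X_r^1$. In case (a), start from $\J_0=\X_{r_0}^n$. In case (b), start from the disjoint union $\J_0$ of $n$ copies of $\Y$, with the individuals in the first copy. In both cases $\J_0$ is a layer, and no role name that it leaves uninterpreted is critical.

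Let $r$ be such a role name. Put $\X=\X_r^1$ if $r$ is transitive, and $\X=\Y$ otherwise. Choose maps $\iota\colon\X\to\J_0$ and $\tau\colon\J_0\to\X$ between the domains that commute with the maps to $\Z$ and preserve individuals. If $r$ is transitive, choose them so that $\tau\circ\iota$ is the identity. This is possible because each fiber of $\J_0$ is at least as large as the corresponding fiber of $\X_r^1$; in case (a) this uses $M_{r_0}\subseteq M_r$. For $s\in\{r,r^-\}$ put
\[
R_s=\{(x,\iota(y)) : (\tau(x),y)\in s^{\X}\}.
\]
Interpret $r$ as the least relation, transitive if $r$ is, that satisfies the assertions on $r$ and makes $s$ contain $R_s$ whenever $\T$ has an at-least restriction on $s\in\{r,r^-\}$. Doing this for all such $r$ gives an interpretation $\J$, with a type-preserving homomorphism to $\Z^*$.

An at-least restriction on $s$ holds at $x$ because it holds at $\tau(x)$, with witnesses that are distinct in $\Z$ and hence stay distinct under $\iota$. Suppose that $\T$ has an at-most restriction on $s$. As $r$ is not critical, $\T$ has no at-least restriction on $s^-$. The relation $R_s$ contains the asserted $s$-edges, and it is transitive if $r$ is, since then $\tau\circ\iota$ is the identity. Hence $s^\J\subseteq R_s$, and the restriction holds at $x$ because it holds at $\tau(x)$.

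Boolean and universal CIs, and concept assertions, transfer from $\Z^*$ to $\J$. Nominals occur only in case (a), where each individual has a unique preimage. Thus $\J$ is a finite model of $\K$. Since $\Z^*\not\models\varphi$, it is a counter-model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Enumerate the cores with at most $m$ elements. For each of them, apply Theorem~\ref{thm:assembly} to $\Phi$ and the $\K$-tiles with at most $m$ elements. This is correct by Lemmas~\ref{lem:cut} and~\ref{lem:glue}. Up to isomorphism there are doubly exponentially many cores and tiles, and the parameter $b$ is singly exponential. So the procedure takes doubly exponential time.
\end{proof}

In case (b) the construction tolerates inclusions between non-transitive roles. This gives the following consequence for the standard logic $\mathcal{SHIQ}$, in which only roles without transitive subroles may be counted (Appendix~C).

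\begin{corollary}\label{cor:shiq}
Finite PRPQ entailment over $\mathcal{SHIQ}$ KBs is \twoexp-complete.
\end{corollary}

\section{Finite IQ Entailment for \SIQ}

The logic \SIQ{} forbids counting along inverses of transitive roles because such counting allows one to encode grids [Kazakov et al., 2007]. We show that in finite models a second critical role restores this ability. The reason is the familiar one that finite sets with surjections in both directions have the same size, which also underlies finite implication of dependencies [Cosmadakis et al., 1990].

\begin{theorem}\label{thm:undec}
Finite satisfiability of \SIQ{} KBs is undecidable, and hence so is finite IQ entailment. This holds for KBs with only two role names $r$ and $s$, where $r$ is transitive and $s$ may be taken transitive or non-transitive, and with no number larger than $1$.
\end{theorem}

\begin{proof}
It is undecidable whether a finite set of dominoes with horizontal and vertical compatibility relations admits a doubly periodic tiling of the plane [Gurevich and Koryakov, 1972]. Given such a set, we use concept names $T_t$ for the dominoes $t$, and $G_p$ for $p\in\mathbb Z_4^2$. The TBox states that each of these two families partitions the domain. The ABox is $\{G_{(0,0)}(a)\}$.

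Write $p\to q$ if $q$ arises from $p$ by changing one even coordinate by $\pm1$. Of any two adjacent positions, exactly one points to the other. For all $p\to q$, include
\begin{gather*}
G_p\sqsubseteq\exists r.G_q\sqcap(\leqslant1\ r\ G_q),\qquad G_q\sqsubseteq\exists r^-.G_p,\\
G_q\sqsubseteq(\leqslant1\ s\ G_p),\qquad G_p\sqsubseteq\exists s^-.G_q.
\end{gather*}
If both coordinates of $p$ are even and $q=p+(\pm1,\pm1)$, include $G_p\sqsubseteq(\leqslant1\ r\ G_q)$. Finally, if $p\to q$ and the dominoes $t,t'$ are incompatible at positions $p,q$, include $G_p\sqcap T_t\sqsubseteq\forall r.\neg(G_q\sqcap T_{t'})$.

Consider a finite model and $p\to q$. The $r$-edges from $G_p$ to $G_q$ form a surjective function. The $s$-edges from $G_q$ to $G_p$ form a surjective partial function. Hence $G_p$ and $G_q$ have the same size, and the first function is a bijection. These bijections and their inverses define permutations $h$ and $v$ of the domain that map each $G_p$ onto $G_{p+(1,0)}$ and $G_{p+(0,1)}$, respectively.

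Each unit square of $\mathbb Z_4^2$ has a corner $p$ with two even coordinates, and both paths to the opposite corner $q$ follow $\to$. By transitivity, both composite bijections from $G_p$ to $G_q$ are contained in $r$. They coincide because of $G_p\sqsubseteq(\leqslant1\ r\ G_q)$. Thus $hv=vh$. Placing at $(i,j)$ the domino of $h^iv^j(a)$ gives a tiling, which is doubly periodic because $h$ and $v$ have finite order.

Conversely, a doubly periodic tiling gives a tiling of $\mathbb Z_n^2$ for some multiple $n$ of $4$. Take $\mathbb Z_n^2$ as the domain, with $a=(0,0)$, and interpret $G_p$ by residues modulo $4$ and $T_t$ by the tiling. Put $(x,y)$ into $r$ if $y$ arises from $x$ by changing one or two even coordinates by $\pm1$. Let $s$ be the inverse of $r$. Both relations are transitive, and all CIs hold.

Finally, the KB has no finite model if and only if it finitely entails $\bot(a)$.
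\end{proof}

Together with Rudolph's theorem, this shows that the conditions in Theorem~\ref{thm:main} cannot be relaxed.

\begin{corollary}\label{cor:border}
Consider a class of \SOIQ{} KBs defined by allowing or forbidding nominals, and by upper bounds in $\mathbb N\cup\{\infty\}$ on the numbers of critical transitive and critical non-transitive role names. Finite PRPQ entailment over this class is \twoexp-complete if the class is contained in case (a) or in case (b) of Theorem~\ref{thm:main}. Otherwise it is undecidable.
\end{corollary}

\begin{proof}
Every such class contains $\mathcal{ALC}$, so the first statement follows from Theorem~\ref{thm:main}. A class contained in neither case allows two critical role names, at least one of them transitive, or it allows nominals and a critical non-transitive role name. In the first situation, Theorem~\ref{thm:undec} applies. In the second, we use the undecidability of finite entailment of two-way regular path queries over $\mathcal{ALCOIF}$ [Rudolph, 2016]; Appendix~D reduces it to a single role name.
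\end{proof}

\section{Finite Satisfiability for PDL with Loops}

Theorem~\ref{thm:assembly} also applies when cycles are both required and forbidden. Formulas of \emph{PDL with loops and converse} are built from concept names using Boolean connectives, $\langle\mathcal E\rangle f$, and $\mathrm{loop}(\mathcal E)$. Here $\mathcal E$ is a path expression over non-transitive roles whose tests may be arbitrary formulas. The formula $\langle\mathcal E\rangle f$ holds at $d$ if $\mathcal E$ relates $d$ to an element satisfying $f$, and $\mathrm{loop}(\mathcal E)$ holds at $d$ if $\mathcal E$ relates $d$ to itself. Bednarczyk and Swoboda~[2026] proved the next result for formulas in which negated non-atomic loops have the form $\mathrm{loop}(\mathcal E^+)$.

\begin{theorem}
Finite satisfiability for PDL with loops and converse is \textsc{ExpTime}-complete.
\end{theorem}

\begin{proof}
Hardness holds already for PDL [Fischer and Ladner, 1979]. Given a formula $f_0$, introduce concept names $A_f$ and $\bar A_f$ for its subformulas $f$, and replace each test $f?$ by $A_f?$. We only use types that contain exactly one of $A_f,\bar A_f$ and respect the Boolean connectives. Let $\Phi$ have the one-atom disjuncts
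\[
\exists x,y\ (\bar A_{\langle\mathcal E\rangle f}?\circ\mathcal E\circ A_f?)(x,y)
\qquad\text{and}\qquad
\exists x\ (\bar A_{\mathrm{loop}(\mathcal E)}?\circ\mathcal E)(x,x),
\]
for all subformulas of these two shapes. Include in the automaton a component for each $\mathcal E$, with one initial and one final state.

Every tile contains an element in $A_{f_0}$ and has a shared socket for each of its elements. Kinds record the types of the interface elements. Exclusive kinds also record $\mathcal E$ and a state of its component. There are three sorts of tiles, all with linearly many elements.
\begin{itemize}
\item A \emph{home} has a center $d$ with a shared plug. For each $A_{\langle\mathcal E\rangle f}$ in the type of $d$, it has an element $e$ in $A_f$ and an exclusive plug with interface $(d,e)$ and the initial state of $\mathcal E$. For each $A_{\mathrm{loop}(\mathcal E)}$ in the type, it has such a plug with $e=d$.
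\item A \emph{step} has an exclusive socket with interface $(x,e)$ and state $p$, and an exclusive plug with interface $(y,e)$ and state $q$, both for the same $\mathcal E$. Its product graph has an edge from $(x,p)$ to $(y,q)$.
\item An \emph{end} has an exclusive socket with interface $(e,e)$ and a final state.
\end{itemize}

A finite model of $f_0$ gives a finite assembly: take a home for each element and a chain of steps with an end for each witnessing path, and pass to a component. Its interpretation maps homomorphically to the model, so it does not satisfy $\Phi$.

Conversely, let $\G$ be a finite assembly with $\Z(\G)\not\models\Phi$. Every element is the center of a home. The chain of exclusive links starting at a plug of a home cannot revisit a node, because each step has only one exclusive socket. So it reaches an end and provides the required path. By induction on $f$, the concept name $A_f$ holds in $\Z(\G)$ exactly where $f$ does. Hence $f_0$ is finitely satisfiable.

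There are exponentially many tiles, and $b$ is polynomial because $\ell=1$. Theorem~\ref{thm:assembly} gives the upper bound.
\end{proof}

\section{Outlook}

In terms of critical roles and nominals, finite PRPQ entailment in \SOIQ{} is now classified: it is either \twoexp-complete or undecidable. Several questions remain. Our proofs use compactness and finite quotients of free groups, and we have not derived a bound on the size of counter-models. We have not studied data complexity. Finally, the undecidability result for nominals with a critical non-transitive role relies on path queries, so it says nothing about finite entailment of conjunctive queries in $\mathcal{ALCOIQ}$.

\section*{References}
\begin{list}{}{\leftmargin=1em\itemindent=-1em\itemsep=0pt}\small
\item C.~J. Ash. Inevitable graphs: a proof of the type II conjecture and some related decision procedures. \emph{Int. J. Algebra Comput.} 1, 1991.
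\item K. Auinger, J. Bitterlich, and M. Otto. Finite approximation of free groups II: the theorems of Ash, Herwig--Lascar and Ribes--Zalesskii, revisited and strengthened. arXiv:2507.11685, 2025.
\item F. Baader, I. Horrocks, C. Lutz, and U. Sattler. \emph{An Introduction to Description Logic}. Cambridge University Press, 2017.
\item B.~J. Bednarczyk and M. Swoboda. Towards finite satisfiability of PDL with loops. arXiv:2610.15632, 2026.
\item M. Blondin, V. Fl\"ugel, S. Lasota, and G.~A. P\'erez. Continuous reachability in Petri nets with ordered data. arXiv:2612.43040, 2026.
\item M. Boja\'nczyk. Two-way alternating automata and finite models. In \emph{ICALP}, 2002.
\item S. Cosmadakis, P. Kanellakis, and M. Vardi. Polynomial-time implication problems for unary inclusion dependencies. \emph{J. ACM} 37, 1990.
\item R. Danecki. Propositional dynamic logic with strong loop predicate. In \emph{MFCS}, 1984.
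\item D. Danielski and E. Kiero\'nski. Finite satisfiability of unary negation fragment with transitivity. In \emph{MFCS}, 2019.
\item M. Fischer and R. Ladner. Propositional dynamic logic of regular programs. \emph{J. Comput. Syst. Sci.} 18, 1979.
\item A. Ghosh, P. Hofman, and S. Lasota. Orbit-finite linear programming. In \emph{LICS}, 2023.
\item T. Gogacz, Y. Ib\'a\~nez-Garc\'ia, and F. Murlak. Finite query answering in expressive description logics with transitive roles. In \emph{KR}, 2018.
\item T. Gogacz, V. Guti\'errez-Basulto, Y. Ib\'a\~nez-Garc\'ia, J.~C. Jung, and F. Murlak. On finite and unrestricted query entailment beyond $\mathcal{SQ}$ with number restrictions on transitive roles. In \emph{IJCAI}, 2019. arXiv:2010.11503.
\item T. Gogacz, V. Guti\'errez-Basulto, A. Gutowski, Y. Ib\'a\~nez-Garc\'ia, and F. Murlak. On finite entailment of non-local queries in description logics. In \emph{KR}, 2020.
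\item Yu. Gurevich and I. Koryakov. Remarks on Berger's paper on the domino problem. \emph{Siberian Math. J.} 13, 1972.
\item V. Guti\'errez-Basulto, A. Gutowski, Y. Ib\'a\~nez-Garc\'ia, and F. Murlak. Finite entailment of UCRPQs over $\mathcal{ALC}$ ontologies. In \emph{KR}, 2022.
\item V. Guti\'errez-Basulto, A. Gutowski, Y. Ib\'a\~nez-Garc\'ia, and F. Murlak. Containment of graph queries modulo schema. In \emph{PODS}, 2024.
\item Gutowski, 2026. Cited after [Bednarczyk and Swoboda, 2026, Sect.~1].
\item B. Herwig and D. Lascar. Extending partial automorphisms and the profinite topology on free groups. \emph{Trans. AMS} 352, 2000.
\item P. Hofman and S. Lasota. Linear equations with ordered data. In \emph{CONCUR}, 2018.
\item Y. Kazakov, U. Sattler, and E. Zolin. How many legs do I have? Non-simple roles in number restrictions revisited. In \emph{LPAR}, 2007.
\item C. Lutz, U. Sattler, and L. Tendera. The complexity of finite model reasoning in description logics. \emph{Inf. Comput.} 199, 2005.
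\item V. Pestov. On free actions, minimal flows, and a problem by Ellis. \emph{Trans. AMS} 350, 1998.
\item J.-\'E. Pin and C. Reutenauer. A conjecture on the Hall topology for the free group. \emph{Bull. LMS} 23, 1991.
\item L. Ribes and P. Zalesskii. On the profinite topology on a free group. \emph{Bull. LMS} 25, 1993.
\item S. Rudolph. Undecidability results for database-inspired reasoning problems in very expressive description logics. In \emph{KR}, 2016.
\end{list}

\appendix

\section{Additional Preliminaries}

To normalize a TBox, rewrite each CI as $\top\sqsubseteq C$ with $C$ in negation normal form. Introduce a fresh name $A_D$ for each concept $D$ that arises, with CIs that force $A_D\sqsubseteq D$ in terms of the names of the immediate subconcepts. For $D=(\leqslant n\ s\ C)$, use $A_D\sqsubseteq(\leqslant n\ s\ B)$ with a fresh $B$, and normalize $\top\sqsubseteq\neg C\sqcup B$. If $s$ is transitive, add $A_D\sqsubseteq\forall s.A_D$. For $D=\forall s.C$ with $s$ transitive, use $A_D\sqsubseteq\forall s.B$, $B\sqsubseteq\forall s.B$ and $B\sqsubseteq A_C$, with a fresh $B$.

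Every model of the new TBox is a model of the old one. Conversely, a model of the old TBox extends to the new one by interpreting $A_D$ as $D$, and $B$ as $C$ or as $C\sqcap\forall s.C$, respectively. No new inverse roles or nominals are introduced.

\section{Missing Proofs for Section 3}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Let $J$ be an open interval and $m\geq1$. We first construct, for each $j\geq0$, a formal integer combination $\mu$ of increasing $m$-tuples from $J$ with total weight $1$, such that for $S\subseteq\{1,\dots,m\}$ with $|S|\leq j$ the projection $\mu|_S$ depends only on $|S|$. The construction imitates the Euler characteristic, counting points positively and open intervals negatively.

For $j=0$, take any single tuple. For $j>0$, choose $c\in J$, and let $\mu^-$ and $\mu^+$ be such combinations for $j-1$ in the parts of $J$ below and above $c$. Extending concatenation of tuples bilinearly, put
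\[
\mu=\sum_{i=1}^m\mu^-|_{[1,i)}\;c\;\mu^+|_{(i,m]}\;-\;\sum_{i=1}^{m-1}\mu^-|_{[1,i]}\;\mu^+|_{(i,m]}.
\]
Its total weight is $1$. Project it to $S=\{s_1<\dots<s_h\}$, where $1\leq h\leq j$. The terms with $i<s_1$ cancel. The positive terms with $i>s_h$ cancel the negative terms with $i\geq s_h$. The positive terms with $s_p<i<s_{p+1}$ cancel all but one of the negative terms with $s_p\leq i<s_{p+1}$. What remains is
\[
\mu|_S=\sum_{p=1}^h\mu^-|_{\{s_1,\dots,s_{p-1}\}}\;c\;\mu^+|_{\{s_{p+1},\dots,s_h\}}
-\sum_{p=1}^{h-1}\mu^-|_{\{s_1,\dots,s_p\}}\;\mu^+|_{\{s_{p+1},\dots,s_h\}}.
\]
All projections on the right are to fewer than $j$ coordinates. Hence the result depends only on $h$.

Now take such a combination for each $C$-interval $J$ that meets $\supp(u)$, with $j=m=|\supp(u)\cap J|$. Their product assigns integer weights $\mu_i$, of total $1$, to finitely many order-preserving ways of moving the values of $u$ within their intervals. Extend each of these to some $g_i\in G_C$. For a basis vector $e$ occurring in $u$, the vector $\sum_i\mu_ig_ie$ depends only on the $G_C$-orbit of $e$. The coefficients of $u$ sum to $0$ on each orbit, so $\sum_i\mu_ig_iu=0$.
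\end{proof}

\section{Missing Proofs for Section 5}

\begin{proof}[Proof of Corollary~\ref{cor:shiq}]
First allow inclusions between non-transitive roles in case (b), and require local models to satisfy them. The layer $\Y$ always copies all non-transitive edges between two elements of a tile, so it satisfies these inclusions. So does $\J$, whose non-transitive roles are those of $\J_0$. Thus the upper bound holds for $\mathcal{ALCHIQ}$.

For a normalized $\mathcal{SHIQ}$ KB, use the standard elimination of transitivity. For a role $s$, let $\mathsf{tr}(s)$ be the set of transitive roles that the role hierarchy places below $s$, including $s$ itself if it is transitive. Declare all roles non-transitive. For each CI $A\sqsubseteq\forall s.B$ and each $t\in\mathsf{tr}(s)$, add $A\sqsubseteq\forall t.B'$, $B'\sqsubseteq\forall t.B'$ and $B'\sqsubseteq B$, with $B'$ fresh. In the query, replace $s$ by the union of $s$ and all $t\circ t^*$ with $t\in\mathsf{tr}(s)$.

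A counter-model for the old instance becomes one for the new instance by interpreting $B'$ as $B\sqcap\forall t.B$. Conversely, given a counter-model for the new instance, add to each $s$ the transitive closures of all $t\in\mathsf{tr}(s)$. This restores transitivity and preserves the role inclusions and the universal and at-least restrictions. At-most restrictions concern only roles with $\mathsf{tr}(s)=\emptyset$, which do not change. The original query fails in the result.
\end{proof}

\section{Missing Proofs for Section 6}

We reduce finite PRPQ entailment over $\mathcal{ALCOIF}$ to the case of a single non-transitive role name $t$, with qualified number restrictions. First replace each assertion $r(a,a')$ by the CI $\{a\}\sqsubseteq\exists r.\{a'\}$. Introduce pairwise disjoint concept names $O$, for the original elements, and $E_r$, for midpoints of $r$-edges. State that all individuals are in $O$, and that each element of $E_r$ has exactly one $t$-successor and exactly one $t$-predecessor, both in $O$.

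Relativize the original CIs to $O$. Replace $\exists r.C$ by $\exists t.(E_r\sqcap\exists t.C)$, and functionality of $r$ by $O\sqsubseteq(\leqslant1\ t\ E_r)$. Treat $r^-$ in the same way, using $t^-$. In the query, restrict all variables to $O$, and replace $r$ by $t\circ E_r?\circ t$ and $r^-$ by $t^-\circ E_r?\circ t^-$.

Subdividing all edges turns a counter-model for the old instance into one for the new instance. Conversely, from a counter-model for the new instance we obtain one for the old instance on the extension of $O$, by interpreting each $r$ as $t\circ E_r?\circ t$.

\end{document}
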